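\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{fullpage}

\newcommand{\R}{\mathscr{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Hh}{\mathbf{H}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Schiffer operators on Riemann surfaces]{Schiffer operators on Riemann surfaces: quasicircles, period matrices, and index theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

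\begin{document}

\begin{abstract}
We consider two arbitrary disjoint open subsets of a compact Riemann surface, and the Schiffer operator taking $L^2$ anti-holomorphic one-forms on the first to holomorphic one-forms on the second. We prove that this operator is Fredholm if and only if, up to polar sets, the two sets are the two sides of finitely many disjoint quasicircles. The index is then half the difference of their Euler characteristics. This extends the index theorems of Schippers and Staubach to every case in which the operator is Fredholm, and proves their conjectured converse to the Schiffer isomorphism theorem.

We also express the dimensions of the kernel and cokernel through the rank of a block of the period matrix. Answering a question of the same authors, we show that these dimensions are not topological invariants, and we list all the topological types for which they are constant.
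\end{abstract}

\maketitle

\section{Introduction}

\subsection{Literature and statement of results}

This paper is about an integral operator of M.~Schiffer which carries one-forms from one part of a compact Riemann surface to another. We determine when it is Fredholm, and how much of its kernel and cokernel is decided by topology. The operator originates in the theory of kernel functions \cite{BS}. It is also a building block of the scattering theory of E.~Schippers and W.~Staubach \cite{SS}.

To define it, let $\R$ be a compact Riemann surface of genus $g$, and let $\Sigma_1,\Sigma_2$ be disjoint non-empty open subsets. Let $\mathscr{G}(w;z,q)$ be Green's function of $\R$, with singularities $-\log|w-z|$ and $\log|w-q|$. Writing $\A(\Sigma)$ for the space of $L^2$ holomorphic one-forms on $\Sigma$, the Schiffer operator is
\begin{align*}
\T_{1,2}:\ov{\A(\Sigma_1)}&\longrightarrow\A(\Sigma_2)\\
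\ov\alpha&\longmapsto\frac{1}{\pi i}\iint_{\Sigma_1}\partial_z\partial_w\mathscr{G}(w;z,q)\wedge_w\ov{\alpha(w)}.
\end{align*}
On the sphere it is, up to sign, a compression of the Beurling transform.

For the two sides of a Jordan curve on the sphere, V.~Napalkov and R.~Yulmukhametov \cite{NY} proved that $\T_{1,2}$ is an isomorphism exactly when the curve is a quasicircle; see also S.~Merenkov \cite{Merenkov} for the sufficiency. For one quasicircle on a surface of any genus, Schippers and Staubach \cite{SSPlemelj} showed that $\T_{1,2}$ maps a subspace of finite codimension isomorphically onto the exact forms. They conjectured that this happens only for quasicircles. As their survey \cite{SSsurvey} records, the converse was available only in genus zero. The direct statement was extended to several simply connected caps in joint work with M.~Shirazi \cite{SSS}.

The most general results that we know of are those of \cite{SS}, where $\Sigma_1$ and $\Sigma_2$ are separated by $n$ disjoint quasicircles. The kernel and image are described there when $\Sigma_2$ is connected, and the index is found in two cases. It is $g_1-g_2$ if the two sides are connected, of genera $g_1$ and $g_2$, and it is $1-n-g$ if $\Sigma_1$ consists of $n$ disks. That paper leaves open whether the dimensions of the kernel and cokernel are themselves topological invariants.

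\medskip

In this paper we remove all hypotheses on the two open sets. Our main result, Theorem \ref{th:index}, says that \emph{$\T_{1,2}$ is Fredholm if and only if $\Sigma_1$ and $\Sigma_2$ become, after polar sets are filled in, the two sides of finitely many disjoint quasicircles. For the filled sets,}
\[
\operatorname{Index}(\T_{1,2})=\tfrac12\big(\chi(\Sigma_2)-\chi(\Sigma_1)\big).
\]
We do not assume that the boundaries are curves or have zero area, that the sets have finitely many components, or that their union is dense. All of this follows from the Fredholm property. The two index formulas of \cite{SS} are special cases, and the conjecture of \cite{SSPlemelj} on the Schiffer operator follows in every genus (Corollary \ref{co:converse}).

The main new tool is a strong maximum principle on the closed set $\R\setminus\Sigma_1$ for local solutions of the equation $\T_{1,2}\ov\alpha=0$. It rests on the fact that the exponentials $e^{tv}$ of a solution are again solutions, with an estimate independent of $t$.

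\medskip

We then turn to the question of topological invariance. Suppose that the two sets are separated by $n$ disjoint Jordan curves, of any regularity. Let $\Sigma_k$ have $b_k$ components, of total genus $g_k$. We show in Theorem \ref{th:kernel} that
\[
\dim\Ker\T_{1,2}=b_2-1+g_1-\rho,\qquad \dim(\operatorname{Im}\T_{1,2})^\perp=b_1-1+g_2-\rho,
\]
where $\rho$ is the rank of a $g_1\times g_2$ block of the period matrix of $\R$. Put $m=\min(g_1,g_2)$ and $h=g-g_1-g_2$. Theorem \ref{th:rank} shows that \emph{these dimensions are determined by the topological type if and only if $m=0$ or $(m,h)=(1,0)$.} The genus two example computed in \cite{SS} belongs to the second exceptional family.

More precisely, the values of $\rho$ fill an interval of integers whose top is $m$. We find the whole interval when $m\le2$, when $m\le h$, and when $g$ is large in terms of $m$. For the remaining types we only bound its lower end. This part is related to the problem of realizing cohomology classes by abelian differentials, studied by O.~Haupt, M.~Kapovich and R.~D\'eev \cite{Haupt,Kapovich,Deev}, although we do not use their results.

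\subsection{Outline}

Section \ref{se:prelim} fixes terminology, recalls some potential theory, and expresses $\T_{1,2}$ through the Hodge decomposition. In Section \ref{se:necessity} we show that the Fredholm property forces the boundary to consist of quasicircles. Section \ref{se:index} computes the kernel and cokernel, proves the index theorem, and studies the dependence on the complex structure. It ends with an example and with the problem that remains open.

\subsection{Assumptions throughout the paper}

Unless more is stated, we assume only the following.
\begin{enumerate}
\item $\R$ is a compact connected Riemann surface of genus $g$;
\item $\Sigma_1$ and $\Sigma_2$ are disjoint non-empty open subsets of $\R$.
\end{enumerate}
We write $G_k=\R\setminus\Sigma_k$, so that $\Sigma_2\subseteq G_1$. Diameters on $\R$ refer to a fixed smooth metric, and disks and annuli inside a chart are Euclidean.

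\section{Preliminaries}\label{se:prelim}

\subsection{Splittings and quasicircles}

A Jordan curve in $\R$ is the core of a topological annulus, whose two halves we call its sides. The curve is a \emph{quasicircle} if a conformal map of some neighbourhood takes it to a plane quasicircle.

We use three standard facts about plane quasicircles \cite{GH}. They have zero area. A Jordan curve is a quasicircle if and only if any two nearby points $x,y$ bound a subarc of diameter at most $C|x-y|$ (Ahlfors' criterion). Finally, a function of finite Dirichlet integral on a quasidisk extends, by quasiconformal reflection, to one of finite Dirichlet integral on the sphere.

\begin{definition}
The pair $(\Sigma_1,\Sigma_2)$ is a \emph{Jordan splitting} if $\Gamma=\R\setminus(\Sigma_1\cup\Sigma_2)$ is a union of finitely many disjoint Jordan curves, each having one side in $\Sigma_1$ and the other in $\Sigma_2$. It is a \emph{quasicircle splitting} if all these curves are quasicircles.
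\end{definition}

Quasicircle splittings are the configurations considered in \cite{SS}.

\subsection{Sobolev functions and polar sets}

For a one-form $\alpha$ set $\|\alpha\|_E^2=\iint_E\alpha\wedge\ast\ov\alpha$, omitting $E$ when $E=\R$. Let $W=W^{1,2}(\R)$, and let $W_0(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $W$. We always use quasi-continuous representatives, and ``q.e.'' means outside a polar set. We need the following facts.

\begin{enumerate}
\item[(P1)] A function $u\in W$ lies in $W_0(\Omega)$ if and only if $u=0$ q.e.\ off $\Omega$ \cite[Theorem 9.1.3]{AH}. In that case $du=0$ a.e.\ off $\Omega$.
\item[(P2)] If $u\in W$ vanishes a.e.\ on a domain $D$, then it vanishes q.e.\ on $\ov D$. Indeed, $u$ is finely continuous q.e.\ \cite[Chapter 6]{AH}, and $D$ is not thin at any point of $\ov D$ \cite[Theorem 3.8.3]{Ransford}.
\item[(P3)] Suppose that, in a chart, $u\in W$ vanishes q.e.\ on a set meeting every circle $|z|=t$ with $a<t<b$. Then $\iint_{a<|z|<b}|u|^2\,dA\le Cb^2\|du\|^2$. If also $u=1$ q.e.\ on a second such set, then $\log(b/a)\le C\|du\|^2$. Here $C$ is absolute. Both estimates follow from the Cauchy--Schwarz inequality on circles, since almost every circle avoids a given polar set and $u$ is absolutely continuous on almost every circle.
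\item[(P4)] Relatively closed polar sets are removable for $L^2$ holomorphic one-forms \cite{Carleson}.
\end{enumerate}

Since $G_1$ has interior points, every $w\in W$ has a unique \emph{harmonic replacement} $\Hh_1w\in w+W_0(\Sigma_1)$ which is harmonic in $\Sigma_1$. By (P1),
\begin{equation}\label{eq:replacement}
\Hh_1w=w\ \text{ q.e.\ on }G_1,\qquad d\Hh_1w=dw\ \text{ a.e.\ on }G_1.
\end{equation}

\begin{definition}
The \emph{filling} $\Sigma_k^*$ of $\Sigma_k$ is the set of points having a neighbourhood whose intersection with $G_k$ is polar.
\end{definition}

The set $\Sigma_k^*$ is open, and $\Sigma_k^*\setminus\Sigma_k$ is polar and relatively closed in it. The two fillings are disjoint, because their intersection is open and polar. Every non-empty relatively open subset of $\R\setminus\Sigma_k^*$ is non-polar. By (P4), passing to the fillings changes neither the Bergman spaces nor $\T_{1,2}$. For a Jordan splitting, $\Sigma_k^*=\Sigma_k$.

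\subsection{The Schiffer operator and the Hodge decomposition}

Every $L^2$ form of type $(0,1)$ on $\R$ is an orthogonal sum $\dbar u+\ov\eta$, with $u\in W$ and $\eta\in\A(\R)$. By Stokes' theorem, $(\partial u,\partial v)=(\dbar u,\dbar v)$ for $u,v\in W$. Forms on $\Sigma_k$ will be extended by zero. For quasicircle splittings, the next lemma is a reformulation of identities in \cite{SS}.

\begin{lemma}\label{le:Hodge}
Let $\ov\alpha\in\ov{\A(\Sigma_1)}$, and write $\ov\alpha=\dbar u+\ov\eta$ on $\R$. Then
\[
\T_{1,2}\ov\alpha=-\partial u|_{\Sigma_2}.
\]
In particular $\T_{1,2}$ is bounded. Moreover, $\T_{1,2}^*\beta=\ov{\T_{2,1}\ov\beta}$ for $\beta\in\A(\Sigma_2)$.
\end{lemma}

\begin{proof}
Take $z,q\in\Sigma_2$, where $u$ is harmonic. The form $\partial_w\mathscr{G}$ is meromorphic, with residues $-\frac12$ at $z$ and $\frac12$ at $q$. Stokes' theorem gives
\[
\iint_\R\partial_w\mathscr{G}\wedge\ov\eta=\iint_\R d_w\mathscr{G}\wedge\ov\eta=0,\qquad
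\frac1{\pi i}\iint_\R\partial_w\mathscr{G}\wedge\dbar u=u(q)-u(z).
\]
Applying $\partial_z$ proves the formula, and $\|\partial u\|=\|\dbar u\|\le\|\ov\alpha\|$. If $\ov\beta=\dbar v+\ov\xi$ is the Hodge decomposition of $\ov\beta$, then
\[
(\T_{1,2}\ov\alpha,\beta)=-(\partial u,\partial\ov v)=-(\dbar u,\dbar\ov v)=(\ov\alpha,-\ov{\partial v}),
\]
which is the last claim.
\end{proof}

\begin{lemma}\label{le:constants}
Suppose that $G_1$ is the disjoint union of $N$ non-polar compact sets. The forms $\dbar\Hh_1w$, where $w$ is smooth and constant near each of these sets, make up a subspace of $\Ker\T_{1,2}$ of dimension $N-1$.
\end{lemma}

\begin{proof}
By \eqref{eq:replacement} these forms lie in $\ov{\A(\Sigma_1)}$, and by Lemma \ref{le:Hodge} they lie in the kernel. The function $\Hh_1w$ depends only on the $N$ constants, and linearly so. We have $\dbar\Hh_1w=0$ exactly when $\Hh_1w$ is constant, and by \eqref{eq:replacement} this happens exactly when the $N$ constants agree.
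\end{proof}

\section{Fredholm Schiffer operators and quasicircles}\label{se:necessity}

In this section we assume that $\T_{1,2}$ is Fredholm and that $\Sigma_k=\Sigma_k^*$ for $k=1,2$. By Lemma \ref{le:Hodge}, $\T_{2,1}$ is also Fredholm, so each statement remains true with $1$ and $2$ exchanged.

\subsection{A local estimate}

\begin{lemma}\label{le:G}
The set $G_1$ has finitely many components. Each is relatively open and contains more than one point.
\end{lemma}

\begin{proof}
Non-empty relatively open subsets of $G_1$ are non-polar. So by Lemma \ref{le:constants}, a partition of $G_1$ into non-empty compact sets has at most $1+\dim\Ker\T_{1,2}$ members. The members of a longest partition are connected, relatively open and non-polar.
\end{proof}

For $w\in W$ define the seminorm
\[
[w]=\|\partial w\|_{\Sigma_2}+\|\dbar w\|_{G_1}.
\]

\begin{lemma}\label{le:local}
Every $p\in\R$ is the centre of a coordinate disk $\Delta$ for which there is a constant $C$ such that
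\begin{equation}\label{eq:local}
\|d\Hh_1w\|\le C[w]\qquad\text{for all }w\in W_0(\Delta).
\end{equation}
\end{lemma}

\begin{proof}
If not, there are disks $\Delta_j$ shrinking to $p$ and $w_j\in W_0(\Delta_j)$ such that $u_j=\Hh_1w_j$ satisfies $\|du_j\|=1$ and $[u_j]=[w_j]\to0$. For large $j$ the $u_j$ vanish on a fixed open subset of $\Sigma_2$. They are therefore bounded in $W$, and we may assume that they converge weakly to some $u$.

The limit is harmonic in $\Sigma_1$, and it belongs to $W_0(\Sigma_1\cup\Delta_j)$ for every $j$. Since a point is polar, (P1) gives $u\in W_0(\Sigma_1)$. Hence $u=0$.

Write $\dbar u_j=\ov\alpha_j+\mu_j$, where $\ov\alpha_j\in\ov{\A(\Sigma_1)}$ and $\mu_j$ vanishes on $\Sigma_1$. Then $\|\mu_j\|\to0$, and $\ov\alpha_j\to0$ weakly. If $\mu_j=\dbar v_j+\ov\eta_j$ is the Hodge decomposition, Lemma \ref{le:Hodge} gives
\[
\|\T_{1,2}\ov\alpha_j\|=\|\partial u_j-\partial v_j\|_{\Sigma_2}\le\|\partial u_j\|_{\Sigma_2}+\|\mu_j\|\to0.
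\]
As $\T_{1,2}$ is Fredholm, $\ov\alpha_j\to0$ in norm. Thus $\|du_j\|^2=2\|\dbar u_j\|^2\to0$, a contradiction.
\end{proof}

We call a coordinate disk \emph{good} if \eqref{eq:local} holds and the disk contains no component of $G_1$. By Lemmas \ref{le:G} and \ref{le:local}, all small disks about any given point are good. A subdisk of a good disk is good.

\subsection{A maximum principle and its consequences}

\begin{definition}
A function $v\in W^{1,2}_{\mathrm{loc}}(U)$ is a \emph{solution} in the open set $U$ if $\partial v=0$ a.e.\ on $U\cap\Sigma_2$ and $\dbar v=0$ a.e.\ on $U\cap G_1$.
\end{definition}

The following lemma is an application of Widman's hole-filling method \cite{Widman}.

\begin{lemma}\label{le:Holder}
Let $\Delta$ be a good disk. There are $C,\kappa>0$ such that every solution $v\in W^{1,2}(\Delta)$ which is harmonic in $\Delta\cap\Sigma_1$ has a representative satisfying
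\[
|v(x)-v(y)|\le C\|dv\|_\Delta\,|x-y|^\kappa,\qquad x,y\in\tfrac12\Delta.
\]
\end{lemma}

\begin{proof}
Consider concentric disks $D_t$ of radius $t$, with $\ov{D_{4r}}\subset\Delta$. Put $\mathbb{A}=D_{4r}\setminus D_r$. We claim that
\begin{equation}\label{eq:hole}
\|dv\|_{D_r}\le C\|dv\|_{\mathbb{A}},
\end{equation}
with $C$ depending only on $\Delta$. If $D_{2r}$ misses $G_1$, this holds because $|\nabla v|^2$ is subharmonic in $D_{2r}$. So assume that $D_{2r}$ meets $G_1$.

Choose cut-off functions $\varphi\in C_c^\infty(D_{2r})$ and $\psi\in C_c^\infty(D_{4r})$, equal to $1$ on $D_r$ and $D_{2r}$ respectively, with gradients $O(1/r)$. Let $c$ be the mean of $v$ on $\mathbb{A}$, and set $w=\varphi(v-c)$ and $u=\Hh_1w$. Since $v$ is a solution, \eqref{eq:local} and Poincar\'e's inequality give
\[
\|du\|\le C[w]\le 2C\|(v-c)\,d\varphi\|\le C'\|dv\|_{\mathbb{A}}.
\]
Some component of $G_1$ meets $D_{2r}$ and leaves $\Delta$. It meets every circle $\partial D_t$ with $2r<t<4r$, and $u=0$ q.e.\ on $G_1\setminus D_{2r}$. By (P3), $\|u\,d\psi\|\le C\|du\|$.

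Now let $\tilde v=\psi u+(1-\varphi)(v-c)$. The difference $\tilde v-(v-c)=\psi u-w$ vanishes q.e.\ on $G_1$ and outside $D_{4r}$, so it belongs to $W_0(\Sigma_1\cap D_{4r})$. By Dirichlet's principle,
\[
\|dv\|_{D_{4r}}\le\|d\tilde v\|_{D_{4r}}\le C\|dv\|_{\mathbb{A}}.
\]
This proves \eqref{eq:hole}.

It follows that $\|dv\|^2_{D_r}\le\frac{C^2}{1+C^2}\|dv\|^2_{D_{4r}}$. Iterating, $\|dv\|_{D_r}\le Cr^\kappa\|dv\|_\Delta$ for some $\kappa>0$ and all small disks centred in $\frac34\Delta$. Morrey's Dirichlet growth theorem \cite[Theorem 7.19]{GT} turns this decay into the stated H\"older estimate.
\end{proof}

\begin{theorem}[Maximum principle]\label{th:max}
Let $v$ be a continuous solution near $x_0\in G_1$. If $\re v\le\re v(x_0)$ on $G_1$ near $x_0$, then $v$ is constant on $G_1$ near $x_0$.
\end{theorem}

\begin{proof}
Assume that $v(x_0)=0$. Choose a good disk $\Delta$ centred at $x_0$ in which the hypotheses hold, and $\varphi\in C_c^\infty(\Delta)$ equal to $1$ on $\frac12\Delta$. For every $t>0$ the function $e^{tv}$ is a solution, and $|e^{tv}|\le1$ on $G_1\cap\Delta$. Hence
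\[
[\varphi e^{tv}]\le2\|d\varphi\|.
\]
By \eqref{eq:local}, the functions $u_t=\Hh_1(\varphi e^{tv})$ have Dirichlet integrals bounded independently of $t$. They are solutions in $\frac12\Delta$ and harmonic in $\Sigma_1$. By Lemma \ref{le:Holder} they are equicontinuous on $\frac14\Delta$.

We have $u_t=e^{tv}$ q.e.\ on $G_1\cap\frac14\Delta$. Equality then holds everywhere on this set, since both sides are continuous and its non-empty relatively open subsets are non-polar. So for all $x\in G_1$ in some neighbourhood of $x_0$,
\[
|e^{tv(x)}-1|\le\tfrac12\qquad\text{for all }t>0.
\]
This forces $v(x)=0$.
\end{proof}

\begin{proposition}\label{pr:boundary}
We have $\partial\Sigma_1=\partial\Sigma_2$.
\end{proposition}

\begin{proof}
Suppose that $p\in\partial\Sigma_1\setminus\ov{\Sigma_2}$, and work in a coordinate disk about $p$ which misses $\Sigma_2$. Take $a\in\Sigma_1$ very close to $p$, and let $x_0$ be a point of $G_1$ nearest to $a$. A branch of $-\log(z-a)$ near $x_0$ satisfies the hypotheses of Theorem \ref{th:max}. Since this branch is injective, $x_0$ is an isolated point of $G_1$, contrary to Lemma \ref{le:G}.

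Thus $\partial\Sigma_1\subseteq\ov{\Sigma_2}\setminus\Sigma_2=\partial\Sigma_2$. The other inclusion follows by symmetry.
\end{proof}

\begin{proposition}\label{pr:finite}
The set $\Sigma_1$ has finitely many components.
\end{proposition}

\begin{proof}
Suppose that $p_0,p_1,\dots$ lie in distinct components $D_0,D_1,\dots$ of $\Sigma_1$. For a finitely supported real sequence $(c_j)_{j\ge1}$, put
\[
f_0=\sum_jc_j\mathscr{G}(\,\cdot\,;p_j,p_0),\qquad\omega=2\partial f_0.
\]
The form $\omega$ is meromorphic with poles in $\Sigma_1$, and $\re\omega=df_0$.

The forms $\T_{1,2}\ov\alpha$, where $\ov\alpha$ has $\ov\eta=0$ in Lemma \ref{le:Hodge}, make up a subspace of finite codimension in $\A(\Sigma_2)$. So we can choose $(c_j)\ne0$ such that $\omega|_{\Sigma_2}$ lies in this subspace. There is then a $u\in W$, harmonic in $\Sigma_1$, with $\dbar u=0$ a.e.\ on $G_1$ and $\partial u=-\omega$ on $\Sigma_2$.

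Consider the closed form $\theta=\omega+du$ away from the poles. Its local primitives are solutions which are harmonic in $\Sigma_1$, so they are continuous by Lemma \ref{le:Holder}. Up to constants, their real parts equal the single-valued function $f=f_0+\re u$.

Let $K$ be a component of $G_1$. The subset of $K$ on which $f|_K$ attains its maximum is closed, and by Theorem \ref{th:max} it is open. So $f$ is constant on $K$. Applying Theorem \ref{th:max} once more, every local primitive of $\theta$ is locally constant on $G_1$.

Near each point of $G_1$ there is thus exactly one primitive which vanishes on $G_1$. These primitives patch together, so $\theta$ is exact on an open neighbourhood $U$ of $G_1$. Choose $j$ with $c_j\ne0$, and a smoothly bounded open set $D'\Subset D_j$ containing $p_j$ and the compact set $D_j\setminus U$. Then $\partial D'\subset U$, and
\[
0=\int_{\partial D'}\theta=\int_{\partial D'}\omega=-2\pi ic_j,
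\]
a contradiction.
\end{proof}

\subsection{Regularity of the boundary}

We now apply \eqref{eq:local} to test functions. The argument is modelled on the capacity proof that simply connected Sobolev extension domains are quasidisks \cite{GLV}, and on the description of quasidisks by linear local connectivity \cite{GH}.

\begin{lemma}\label{le:crossing}
For each good disk $\Delta$ there is an $M>4$ with the following property. If $\mathbb{A}=\{r\le|z-x|\le Mr\}\subset\Delta$, then at most one component of $\Sigma_1\cap\mathbb{A}$ meets both boundary circles of $\mathbb{A}$.
\end{lemma}

\begin{proof}
Suppose that two components do. They contain simple arcs $\gamma$ and $\gamma'$ crossing $\mathbb{A}$, which cut it into two quadrilaterals $Q_0$ and $Q_1$. The sets $K_i=G_1\cap Q_i$ are compact and disjoint.

Each circle $|z-x|=t$ in $\mathbb{A}$ winds once around the annulus. For each $i$, it therefore contains a subarc joining $\gamma$ to $\gamma'$ in $Q_i$. This subarc cannot lie in $\Sigma_1$. So both $K_0$ and $K_1$ meet every such circle.

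Take a smooth $\psi$ with values in $[0,1]$ which equals $0$ near $K_0$ and $1$ near $K_1$. Take a cut-off $\varphi$, supported in the interior of $\mathbb{A}$ and equal to $1$ for $2r\le|z-x|\le Mr/2$, with $\|d\varphi\|$ bounded by an absolute constant. Then $[\varphi\psi]\le2\|d\varphi\|$. By \eqref{eq:replacement}, (P3) and \eqref{eq:local},
\[
\log(M/4)\le C\|d\Hh_1(\varphi\psi)\|^2\le C',
\]
where $C'$ depends only on $\Delta$. This is false for large $M$.
\end{proof}

\begin{corollary}\label{co:neck}
There are $C,\epsilon_0>0$ such that the following holds for $k=1,2$. Let $\sigma\subset\R$ be compact, with $0<\diam\sigma\le\epsilon_0$. Among the components of $\Sigma_k\setminus\sigma$ whose closures meet $\sigma$, at most one has diameter greater than $C\diam\sigma$.
\end{corollary}

\begin{proof}
By symmetry take $k=1$. Cover $\R$ by finitely many disks $\frac12\Delta$ with $\Delta$ good. In one of these charts, $\sigma$ is surrounded by an annulus as in Lemma \ref{le:crossing}, with $r$ comparable to $\diam\sigma$. Two large components would contain paths crossing this annulus. These paths lie in different components of $\Sigma_1\cap\mathbb{A}$, because $\mathbb{A}$ misses $\sigma$.
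\end{proof}

\begin{proposition}\label{pr:Jordan}
The pair $(\Sigma_1,\Sigma_2)$ is a Jordan splitting.
\end{proposition}

\begin{proof}
By duality, $H_1(\Sigma_1)\cong\check H^1(\R,G_1)$. This group is finitely generated, by Lemma \ref{le:G} and the exact sequence of the pair. Together with Proposition \ref{pr:finite}, this shows that $\Sigma_1$ has finite topological type.

Each end is conformally an annulus or a punctured disk. A puncture would be a removable singularity of the inclusion into $\R$, and would give an isolated point of $G_1$. Hence there is a conformal map $F:S\to\Sigma_1$ from the interior of a compact bordered surface $\ov S$, which may be disconnected.

We first show that $F$ extends continuously to $\ov S$. Fix $\zeta\in\partial S$. In a boundary chart, let $S_t$ be the half-disk of radius $t$ about $\zeta$, and let $C_t$ be its open semicircle. Since $F$ has finite area, the length--area inequality provides $t_j\to0$ such that the length of $F(C_{t_j})$ tends to $0$. The closure of this arc cuts a component of $\Sigma_1$ into two pieces. One is $F(S_{t_j})$, and the other has diameter bounded below. By Corollary \ref{co:neck}, $\diam F(S_{t_j})\to0$, which proves continuity.

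The extension maps $\partial S$ onto $\partial\Sigma_1$. Suppose that $F(\zeta)=F(\zeta')=x$ for distinct $\zeta,\zeta'\in\partial S$. By the uniqueness theorem of F. and M. Riesz, $F^{-1}(x)$ has measure zero in $\partial S$. So there is a $t$ with $\zeta'\notin\ov{S_t}$ and $x\notin F(\ov{C_t})$. Both $F(S_t)$ and $F(S\setminus\ov{S_t})$ contain paths tending to $x$, and these paths cannot be joined in $\Sigma_1$ near $x$. A small annulus about $x$ now violates Lemma \ref{le:crossing}. Thus $F$ is injective on $\partial S$.

Therefore $\Gamma=\partial\Sigma_1=\partial\Sigma_2$ is a finite union of disjoint Jordan curves, and each $\Sigma_k$ is a union of components of $\R\setminus\Gamma$. Every curve lies in both boundaries, so it has one side in each set. Every component of $\R\setminus\Gamma$ contains a side of some curve, so $\R\setminus\Gamma=\Sigma_1\cup\Sigma_2$.
\end{proof}

\begin{theorem}\label{th:necessity}
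The pair $(\Sigma_1,\Sigma_2)$ is a quasicircle splitting.
\end{theorem}

\begin{proof}
Let $\gamma$ be one of the curves. Work in a conformal chart on an annular neighbourhood of $\gamma$ which misses the other curves. After shrinking the neighbourhood, the chart is bi-Lipschitz. For nearby $x,y\in\gamma$, let $\gamma_{xy}$ be the smaller arc between them. Its diameter tends to $0$ uniformly with $|x-y|$.

Assume first that the open segment $(x,y)$ misses $\gamma$. It then lies in a component $D$ of $\Sigma_k$ for some $k$. The small Jordan curve $[x,y]\cup\gamma_{xy}$ bounds a small disk $V$. The rest of $\gamma$ is connected and large, so it lies outside $V$. Hence $V$ is a component of $D\setminus[x,y]$.

Fix a point of $D$ away from $\gamma$. The component of $D\setminus[x,y]$ containing it is different from $V$, has diameter bounded below, and has a boundary point on the segment. By Corollary \ref{co:neck},
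\[
\diam\gamma_{xy}\le\diam V\le C|x-y|.
\]

For general nearby $x,y\in\gamma$, replace each component $(x',y')$ of $[x,y]\setminus\gamma$ by $\gamma_{x'y'}$. This produces a connected subset of $\gamma$ which contains $x$ and $y$ and has diameter at most $(2C+1)|x-y|$. It contains one of the arcs between $x$ and $y$, so Ahlfors' criterion is satisfied.
\end{proof}

\section{Kernels, index theorems, and period matrices}\label{se:index}

The standing assumptions of Section \ref{se:necessity} are now dropped.

\subsection{Kernel and cokernel of the Schiffer operator}

Consider a Jordan splitting with $n$ curves. Let $b_k$ be the number of components of $\Sigma_k$, and let $g_k$ be the sum of their genera. Form the connected graph with one vertex for each component and one edge for each curve. Its first Betti number is $h=n-b_1-b_2+1$, and
\begin{equation}\label{eq:Euler}
\chi(\Sigma_k)=2b_k-2g_k-n,\qquad g=g_1+g_2+h.
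\end{equation}

Let $M_k$ be the image of $H_1(\Sigma_k,\mathbb{Z})$ in $H_1(\R,\mathbb{Z})$. Take a canonical homology basis $\{A_j,B_j\}$, with the indices partitioned into sets $J_1,J_2,J_0$ of sizes $g_1,g_2,h$. We call the basis \emph{adapted} if
\begin{equation}\label{eq:adapted}
M_k=\operatorname{span}\big(\{A_j,B_j:j\in J_k\}\cup\{A_j:j\in J_0\}\big),\qquad k=1,2.
\end{equation}
Such a basis exists. Use the handles of $\Sigma_k$ for $J_k$, and for the $A_j$ with $j\in J_0$ use the $h$ curves outside a spanning tree of the graph. Every other curve of $\Gamma$ is homologous to a combination of these $h$ curves.

Let $\omega_i\in\A(\R)$ be normalized by $\int_{A_j}\omega_i=\delta_{ij}$, and let $\pi_{ij}=\int_{B_j}\omega_i$. Define
\[
\rho=\operatorname{rank}\,(\pi_{ij})_{i\in J_1,\,j\in J_2},\qquad
V_k=\{\eta\in\A(\R):\eta\text{ is exact on }\Sigma_k\}.
\]
By \eqref{eq:adapted}, $\sum c_i\omega_i\in V_2$ if and only if $c_i=0$ for $i\notin J_1$ and $\sum_{i\in J_1}c_i\pi_{ij}=0$ for $j\in J_2$. Since the period matrix is symmetric,
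\begin{equation}\label{eq:V}
\dim V_2=g_1-\rho,\qquad\dim V_1=g_2-\rho.
\end{equation}
In particular, $\rho$ does not depend on the adapted basis.

For quasicircle splittings with $\Sigma_2$ connected, the relation between $\Ker\T_{1,2}$ and $V_2$ was found in \cite{SS}. The general statement is as follows.

\begin{theorem}\label{th:kernel}
For every Jordan splitting,
\[
\dim\Ker\T_{1,2}=b_2-1+g_1-\rho,\qquad\dim(\operatorname{Im}\T_{1,2})^\perp=b_1-1+g_2-\rho.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{le:Hodge} and symmetry, it suffices to prove the first formula. Note that $G_1=\ov{\Sigma_2}$, and that the components of $\Sigma_2$ have disjoint closures.

Let $\ov\alpha=\dbar u+\ov\eta$ lie in the kernel. On $\Sigma_2$ we have $\partial u=0$ and $\dbar u=-\ov\eta$, so $\ov\eta=-du$ is exact there. Thus $\ov\alpha\mapsto\ov\eta$ is a linear map $\Ker\T_{1,2}\to\ov{V_2}$.

This map is onto. If $\eta\in V_2$, then $\eta$ is exact on a collared neighbourhood of $G_1$. So there is a smooth $w$ on $\R$ with $dw=-\ov\eta$ near $G_1$. By \eqref{eq:replacement}, the form $\ov\alpha=\dbar\Hh_1w+\ov\eta$ belongs to $\ov{\A(\Sigma_1)}$, and Lemma \ref{le:Hodge} gives $\T_{1,2}\ov\alpha=0$.

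Next suppose that $\ov\alpha$ is in the kernel and $\eta=0$. Then $u$ is harmonic in $\Sigma_1$ and locally constant on $\Sigma_2$. Choose a smooth $w$ which is locally constant near $G_1$ and equals $u$ on $\Sigma_2$. By (P2) and (P1), $u-w\in W_0(\Sigma_1)$, so $u=\Hh_1w$. Hence the null space of our map is the space of Lemma \ref{le:constants}, whose dimension is $b_2-1$. The formula now follows from \eqref{eq:V}.
\end{proof}

\subsection{The Fredholm criterion and the index}

\begin{lemma}\label{le:onto}
For a quasicircle splitting, the image of $\T_{1,2}$ contains every exact form in $\A(\Sigma_2)$.
\end{lemma}

\begin{proof}
Let $df\in\A(\Sigma_2)$. Using cut-off functions, and quasiconformal reflection in a chart around each curve, extend $f$ to some $w\in W$. Since $\Gamma$ has zero area, $\dbar\Hh_1w$ vanishes a.e.\ on $G_1$. So it belongs to $\ov{\A(\Sigma_1)}$, and Lemma \ref{le:Hodge} gives $\T_{1,2}(\dbar\Hh_1w)=-df$.
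\end{proof}

\begin{theorem}[Index theorem]\label{th:index}
Let $\Sigma_1$ and $\Sigma_2$ be any disjoint non-empty open subsets of a compact Riemann surface. Then $\T_{1,2}$ is Fredholm if and only if the fillings $(\Sigma_1^*,\Sigma_2^*)$ form a quasicircle splitting. In that case
\[
\operatorname{Index}(\T_{1,2})=\tfrac12\big(\chi(\Sigma_2^*)-\chi(\Sigma_1^*)\big).
\]
\end{theorem}

\begin{proof}
We may replace the sets by their fillings. Necessity is Theorem \ref{th:necessity}.

Conversely, consider a quasicircle splitting. The exact forms have finite codimension in $\A(\Sigma_2)$. By Lemma \ref{le:onto}, so does the image of $\T_{1,2}$, which is therefore closed. By Theorem \ref{th:kernel} the operator is Fredholm, with index $b_2-b_1+g_1-g_2$. By \eqref{eq:Euler}, this is the stated number.
\end{proof}

Taking $b_1=b_2=1$ gives the index $g_1-g_2$. Taking $b_1=n$, $b_2=1$ and $g_1=0$ gives $1-n-g$. These are the two formulas of \cite{SS}.

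The implication $(2)\Rightarrow(1)$ below contains the conjecture of \cite{SSPlemelj} on the Schiffer operator.

\begin{corollary}\label{co:converse}
For a Jordan splitting, the following are equivalent.
\begin{enumerate}
\item All the curves are quasicircles.
\item The image of $\T_{1,2}$ contains every exact form in $\A(\Sigma_2)$.
\item The image of $\T_{1,2}$ is closed.
\end{enumerate}
\end{corollary}

\begin{proof}
Lemma \ref{le:onto} shows that (1) implies (2). If (2) holds, the image has finite codimension and so is closed. If (3) holds, then $\T_{1,2}$ is Fredholm by Theorem \ref{th:kernel}, and Theorem \ref{th:index} gives (1).
\end{proof}

Theorems \ref{th:kernel} and \ref{th:index} also give the general form of the theorem of Napalkov and Yulmukhametov.

\begin{corollary}
The operator $\T_{1,2}$ is an isomorphism if and only if $(\Sigma_1^*,\Sigma_2^*)$ is a quasicircle splitting in which both sides are connected and $g_1=g_2=\rho$.
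\end{corollary}

\subsection{Dependence on the complex structure}

Fix a topological type of splitting, and let $m=\min(g_1,g_2)$. Let $\rho_0$ be the least value of $\rho$ over all quasicircle splittings of this type, on all Riemann surfaces of genus $g$. Since $\rho$ is symmetric in the two sides, we assume that $m=g_1$.

Identify $H_1(\R,\mathbb{Z})$ with $H=H^1(\R,\mathbb{Z})$ by Poincar\'e duality, and write $\langle\cdot,\cdot\rangle$ for the intersection form. Then $\A(\R)$ is a Lagrangian subspace of $H\otimes\mathbb{C}$. By \eqref{eq:adapted}, $M_1$ and $M_2$ are the annihilators of one another, so
\[
V_2=\A(\R)\cap(M_1\otimes\mathbb{C}),\qquad V_1=\A(\R)\cap(M_2\otimes\mathbb{C}).
\]
Every symplectic automorphism of $H$ is induced by a diffeomorphism \cite[Chapter 6]{FM}. Hence every canonical basis, with any partition of the indices into sets of the right sizes, is adapted to a smooth splitting of the given type.

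\begin{lemma}\label{le:twist}
If a splitting has $\rho<m$, then its image under a suitable Dehn twist, in the same Riemann surface, has rank $\rho+1$.
\end{lemma}

\begin{proof}
By \eqref{eq:V} there are non-zero $\eta_1\in V_1$ and $\eta_2\in V_2$. Choose a primitive $\xi\in H$ which pairs non-trivially with both. It is the class of a simple closed curve, and one of the two twists about this curve acts by $\tau y=y+\langle y,\xi\rangle\xi$.

For the twisted splitting, $V_2$ is replaced by the space $V_2'$ of those $x\in\A(\R)$ which satisfy
\[
\langle x,y\rangle+\langle y,\xi\rangle\langle x,\xi\rangle=0\qquad\text{for all }y\in M_2\otimes\mathbb{C}.
\]
Take $y=\eta_1$. Since $\A(\R)$ is Lagrangian, we get $\langle x,\xi\rangle=0$. Therefore $V_2'=V_2\cap\xi^\perp$, which has codimension one in $V_2$.
\end{proof}

To make $\rho$ small we use the following observation.

\begin{lemma}\label{le:criterion}
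Let $a\le m$ and $a+s\le m+h$. Suppose that some surface of genus $g$ has a canonical basis for which
\[
\dim\big(\A(\R)\cap\operatorname{span}_{\mathbb{C}}(A_1,\dots,A_{a+s},B_1,\dots,B_a)\big)\ge a.
\]
Then $\rho_0\le m-a$.
\end{lemma}

\begin{proof}
Choose $J_1\supseteq\{1,\dots,a\}$ and $J_1\cup J_0\supseteq\{1,\dots,a+s\}$. Then $\dim V_2\ge a$, and \eqref{eq:V} applies.
\end{proof}

\begin{lemma}\label{le:double}
If $g\ge2a$, the hypothesis on the basis in Lemma \ref{le:criterion} can be met with $s=a$.
\end{lemma}

\begin{proof}
Let $\R$ be a double cover of a surface $X$ of genus $a$, branched at $2g-4a+2$ points of a disk and trivial outside that disk. A canonical basis of $X$ avoiding the disk has two lifts, $A_i',B_i'$ and $A_i'',B_i''$. The pull-back of $\A(X)$ has dimension $a$, and it lies in the span of the classes $A_i'+A_i''$ and $B_i'+B_i''$. The classes
\[
A_i=A_i',\qquad B_i=B_i'+B_i'',\qquad A_{a+i}=A_i''-A_i',\qquad B_{a+i}=B_i''
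\]
are part of a canonical basis of $H$, and $A_i'+A_i''=2A_i+A_{a+i}$.
\end{proof}

The next lemma is a case of Poincar\'e's normal form for reducible period matrices.

\begin{lemma}\label{le:lattice}
Let $\Lambda\subset H$ be a sublattice of rank $2a<2g$ on which the intersection form has type $(1,\dots,1,d)$. Suppose that $\A(\R)\cap(\Lambda\otimes\mathbb{C})$ has dimension $a$. Then the hypothesis on the basis in Lemma \ref{le:criterion} can be met with $s=1$.
\end{lemma}

\begin{proof}
The lattice $\Lambda$ has a basis $A_2,B_2,\dots,A_a,B_a,e,f$, in which the first $2a-2$ vectors form a canonical system orthogonal to $e$ and $f$. The orthogonal complement of that system in $H$ is unimodular. In it, take a primitive $A_1$ proportional to $e$, and $B_1$ with $\langle A_1,B_1\rangle=1$. The component of $f$ orthogonal to $A_1$ and $B_1$ is a multiple of a primitive vector $A_{a+1}$ orthogonal to all those already chosen. Now complete to a canonical basis.
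\end{proof}

We need such lattices in every large genus. That all large genera occur among the curves on a projective surface is known \cite{Chen,CFZ}. The additional point here is to control the degrees of several maps.

\begin{proposition}\label{pr:coprime}
For each $a\ge1$ and all sufficiently large $g$, some surface of genus $g$ has a lattice $\Lambda$ as in Lemma \ref{le:lattice}. For $a=2$ this holds for all $g\ge4$.
\end{proposition}

\begin{proof}
Let $E_1,\dots,E_a$ be pairwise non-isogenous elliptic curves. It suffices to find a surface of genus $g$ with non-constant holomorphic maps $f_i:\R\to E_i$ of pairwise coprime degrees $d_i$. Indeed, the lattices $f_i^*H^1(E_i,\mathbb{Z})$ are mutually orthogonal, because $\operatorname{Hom}(E_j,E_i)=0$ for $i\ne j$. The form on their sum is diagonal with entries $d_i$, so it has type $(1,\dots,1,d_1\cdots d_a)$. The forms $f_i^*dz$ supply the holomorphic subspace. Since we can discard maps, we may assume that $a\ge3$.

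In $E_1\times\dots\times E_a$ choose pairwise disjoint translates $C_i$ of the factors, and put $C=\sum C_i$. A smooth curve in a smooth projective variety of dimension at least three lies in a smooth hypersurface section of high degree \cite{AK}. Repeating this, we find a smooth connected surface $Z$ containing $C$. If $\Phi_i$ is the fibre class of $Z\to E_i$, then $C_j\cdot\Phi_i=\delta_{ij}$.

Adding $\sum iC_i$ to a large multiple of an ample divisor gives a very ample $\Theta$ for which the positive integers $e_i=\Theta\cdot\Phi_i$ are distinct. Let $P=\prod_{i<j}|e_i-e_j|$. For a positive multiple $N$ of $P$, put
\[
D_N=C+N\Theta,\qquad d_i=D_N\cdot\Phi_i=1+Ne_i.
\]
A prime dividing both $d_i$ and $d_j$ would not divide $N$, yet it would divide $e_i-e_j$ and hence $N$. So the $d_i$ are pairwise coprime.

The arithmetic genus $p(N)$ of $D_N$ is a quadratic polynomial with positive leading coefficient. Given a large $g$, take the least multiple $N$ of $P$ with $p(N)\ge g$. Then $p(N)-g=O(N)$. By Gauss' theorem on sums of three triangular numbers,
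\[
p(N)-g=\sum_{l=1}^3\binom{m_l}{2},\qquad1\le m_l=O(\sqrt N).
\]

Blow up three fixed points of $Z$, with exceptional curves $X_l$. Fix $k$ such that $C+k\Theta-\sum X_l$ is very ample. The divisors $\Theta$ and $\Theta-X_l$ have no base points. Hence $D_N-\sum m_lX_l$ is very ample once $N\ge k+\sum(m_l-1)$, which is true for large $g$. By Bertini's theorem its general member is a smooth connected curve. By adjunction the genus of this curve is $p(N)-\sum\binom{m_l}2=g$, and it maps to $E_i$ with degree $d_i$.

For the last claim, take a general abelian surface $Y$ with a polarization $\mathcal{L}$ of type $(1,g-1)$. For $g\ge4$ it has no base points \cite[Section 10.1]{BL}, so $|\mathcal{L}|$ contains a smooth connected curve of genus $g$. Let $\Lambda$ be the restriction of $H^1(Y,\mathbb{Z})$ to this curve. Its form is $\int_Yx\wedge y\wedge c_1(\mathcal{L})$, which has type $(1,g-1)$.
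\end{proof}

We can now answer the question raised in \cite{SS}.

\begin{theorem}\label{th:rank}
Fix a topological type of quasicircle splitting. Set $\varepsilon=1$ if $h=0$ and $m\ge1$, and $\varepsilon=0$ otherwise.
\begin{enumerate}
\item The values of $\rho$ are exactly the integers from $\rho_0$ to $m$, and
\[
\varepsilon\le\rho_0\le\max\Big\{0,\Big\lceil\frac{m-h}{2}\Big\rceil\Big\}.
\]
Outside a proper analytic subset of Teichm\"uller space, $\rho=m$.
\item The dimensions of the kernel and cokernel of $\T_{1,2}$ are constant on the type if and only if $m=0$ or $(m,h)=(1,0)$.
\item For each $m$ there is a number $g_*(m)$ such that $\rho_0=\varepsilon$ whenever $m\le2$, or $m\le h$, or $g\ge g_*(m)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly $\rho\le m$, and by Lemma \ref{le:twist} every value from $\rho_0$ to $m$ occurs. The periods are holomorphic functions on Teichm\"uller space, which is connected. So the set where $\rho<m$ is a proper analytic subset.

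If $h=0$, $m\ge1$ and $\rho=0$, then the period matrix is block diagonal. The Jacobian is then a product of principally polarized abelian varieties. This is impossible, because its theta divisor is irreducible \cite[Chapter 11]{BL}. Thus $\rho_0\ge\varepsilon$. For the upper bound, apply Lemmas \ref{le:criterion} and \ref{le:double} with
\[
a=s=\min\{m,\lfloor(m+h)/2\rfloor\},
\]
noting that $g\ge2m\ge2a$. This proves (1).

The bounds in (1) give $\rho_0=m$ if $m=0$ or $(m,h)=(1,0)$, and $\rho_0<m$ in every other case. With Theorem \ref{th:kernel}, this proves (2).

The two bounds in (1) coincide if $m\le h$. They also coincide if $m\le2$, unless $(m,h)=(2,1)$. In the remaining cases of (3), apply Lemmas \ref{le:criterion} and \ref{le:lattice} and Proposition \ref{pr:coprime} with $a=m-\varepsilon$ and $s=1$. The condition $a+1\le m+h$ holds, and for $(m,h)=(2,1)$ we have $a=2$ and $g\ge5$. This gives $\rho_0\le\varepsilon$.
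\end{proof}

\begin{example}
Let $\R$ be a double cover of a torus, branched at six points of a disk and trivial outside it. Then $g=4$, and the preimage of the disk has genus two. In this preimage choose one smooth curve enclosing both handles, and let $\Sigma_2$ be the enclosed side. Then $g_1=g_2=2$ and $h=0$.

The pull-back of $dz$ is exact on $\Sigma_2$, so $\rho=1$. The kernel and cokernel of $\T_{1,2}$ are therefore one-dimensional. By Lemma \ref{le:twist}, a single Dehn twist of the curve turns $\T_{1,2}$ into an isomorphism, with the surface $\R$ unchanged.
\end{example}

We have not determined $\rho_0$ for all types. For instance, if $h=0$ and $g_1=g_2=m$ is large, we know only that $1\le\rho_0\le\lceil m/2\rceil$. The condition $\rho\le r$ has codimension $(g_1-r)(g_2-r)$ in Siegel space, which can far exceed $3g-3$. Deciding exactly when a Jacobian satisfies it is a problem of Schottky type, which we leave open.

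\end{document}
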